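# Path isometric embeddings of singular length spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne proved that an increasing limit of Riemannian metrics on an $n$-manifold embeds in $\mathbb R^{2n+1}$ preserving the length of every curve. We extend this, with the same target dimension, to all $\mathrm{RCD}(K,n)$ spaces and their increasing limits. This covers Alexandrov spaces and Ricci limit spaces. We also show that a locally compact length space of Assouad dimension less than $n+1$ embeds path isometrically in $\mathbb R^{2n+1}$ as soon as it does so in Hilbert space. Finally, we disprove Le Donne's conjecture on embeddings of bounded length distortion and find the exact dimension at which it fails.

## 1. Results

A map is *short* if it is 1-Lipschitz. A continuous map $f$ is a *path isometry* if $L(f\circ\gamma)=L(\gamma)$ for every curve $\gamma$, rectifiable or not. It is a *path isometric embedding* if it is also a homeomorphism onto its image. It has *bounded length distortion* (BLD) if $C^{-1}L(\gamma)\le L(f\circ\gamma)\le CL(\gamma)$ for some constant $C$ and all $\gamma$.

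### Previous results

A Riemannian $n$-manifold has a path isometric embedding in $\mathbb R^{2n+1}$ (Nash [17]) and a path isometry into $\mathbb R^n$ (Gromov [9]). Le Donne [13] and Petrunin [19], respectively, extended these results to increasing limits of Riemannian metrics, such as sub-Riemannian metrics.

Petrunin also proved that a compact space admits an intrinsic isometry into $\mathbb R^n$ (defined in §5) if and only if it is *pro-Euclidean of rank at most $n$*. This means that it is an inverse limit of Euclidean $n$-polyhedra under short maps. Minemyer [16] showed that such spaces embed path isometrically in $\mathbb R^{2n+1}$. To apply these theorems to a given space, one must first produce the inverse system.

Le Donne conjectured in [13] that every compact length space of finite Hausdorff dimension has a BLD embedding in some Euclidean space. Oleinik [18] records this as open in July 2026, with little progress beyond the smooth category. He proves relaxed statements for possibly discontinuous maps and almost every curve.

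### New results

A metric space is *$(C,s)$-homogeneous* if, for $0<r\le R$, every $r$-separated subset of diameter at most $R$ has at most $C(R/r)^s$ points. The infimum of such $s$ is the Assouad dimension.

Fix an integer $n\ge1$. Call a space **$n$-thin** if it is a countable union of sets of Assouad dimension less than $n+1$. These sets may be taken closed, and an $n$-thin space is $\mathcal H^{n+1}$-null.

Call a locally compact length space **$n$-admissible** if at least one of the following holds:

* **(H)** It is $n$-thin and has a path isometric embedding in a Hilbert space.
* **(R)** It carries a measure of full support making it an $\mathrm{RCD}(K,N)$ space, for some $K\in\mathbb R$ and $1\le N<n+1$.

**Theorem A.** *Let $d_1\le d_2\le\cdots$ be $n$-admissible metrics on $X$. Suppose that $d=\lim d_m$ is finite and that $d$ and all the $d_m$ induce the same topology.*

1. *$(X,d)$ has a path isometric embedding in $\mathbb R^{2n+1}$.*
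2. *Let $q\ge n$, let $f_0:(X,d_1)\to\mathbb R^q$ have Lipschitz constant less than $1$, and let $b:X\to(0,\infty)$ be continuous. There is a path isometry $f:(X,d)\to\mathbb R^q$ with $|f-f_0|\le b$. It can be taken injective if $q\ge2n+1$.*
3. *If $X$ is compact, then $(X,d)$ is pro-Euclidean of rank at most $n$.*

Riemannian manifolds satisfy (H) by Nash's theorem, so part 1 contains the main theorem of [13]. Constant sequences give the following.

**Corollary B.**

1. *Every $\mathrm{RCD}(K,N)$ space with $1\le N<\infty$ has a path isometric embedding in $\mathbb R^{2\lfloor N\rfloor+1}$ and a path isometry into $\mathbb R^{\lfloor N\rfloor}$.*
2. *A locally compact $n$-thin length space embeds path isometrically in Hilbert space if and only if it does so in $\mathbb R^{2n+1}$.*

Part 1 includes all $n$-dimensional Alexandrov spaces with curvature bounded below [8, 20, 22]. It also includes all limits, collapsed or not, of complete $n$-manifolds with a uniform lower Ricci bound.

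The dimension $2n+1$ is optimal in Theorem A and in Corollary B(2). Indeed, the $n$-skeleton of a $(2n+2)$-simplex satisfies (H), and by the van Kampen–Flores theorem it has no topological embedding in $\mathbb R^{2n}$.

The main new tool is an approximation theorem with no loss in the Lipschitz constant. For a map $h$ on a compact metric space, put
$$\operatorname{lip}h=\lim_{r\downarrow0}\ \sup_{0<d(x,y)\le r}\frac{|h(x)-h(y)|}{d(x,y)}.$$
Call a subset of $\mathbb R^k$, $k>n$, **flat** if it lies in a finite union of affine $n$-planes.

**Theorem C.** *Let $Z$ be a compact $n$-thin metric space. Every $h:Z\to\mathbb R^k$ with $\operatorname{lip}h<1$ is a uniform limit of maps $h'$ with $\operatorname{lip}h'<1$ and flat image.*

Factorizations through polyhedra that lose a multiplicative constant are known; see [2]. Bate [3] constructed dimension-lowering perturbations in a measure-theoretic setting. Here we need both the sharp constant and control at every point.

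Our last result settles Le Donne's conjecture.

**Theorem D.**

1. *Every compact length space with $\mathcal H^2(X)=0$ has a path isometric embedding in $\mathbb R^3$.*
2. *There is a compact doubling geodesic space with $0<\mathcal H^2(X)<\infty$ that has no BLD map, injective or not, into any Hilbert space.*

Sections 2 and 3 prove Theorem C. Sections 4 and 5 prove Theorem A, and Section 6 proves Theorem D.

## 2. Duality and approximate rank

The method of this section is related to the tangent spaces to measures of [6].

Let $H$ be a separable Hilbert space with a fixed orthonormal basis, and let $Y\subset H$ be compact. A map $H\to\mathbb R^q$ is *cylindrical* if it is a smooth function of finitely many coordinates. Give $E=\mathcal L(H,\mathbb R^q)$ the Hilbert–Schmidt inner product. For linear maps, $\|\cdot\|$ denotes the operator norm.

A *balanced triple* consists of a finite Borel measure $\mu$ on $Y$ and fields $\sigma\in L^\infty(\mu;\mathbb R^q)$, $T\in L^\infty(\mu;E)$ such that
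$$\int\big(\langle\sigma,F\rangle+\langle T,DF\rangle\big)\,d\mu=0\quad\text{for all cylindrical }F.\tag{1}$$
Let $\Pi(y)$ be the orthogonal projection onto the span of the rows $T_1(y),\dots,T_q(y)\in H$. Then $\langle T,B\Pi\rangle=\langle T,B\rangle$ for every $B\in E$.

**Lemma 1.** *Let $v:Y\to\mathbb R^q$ be continuous, and let $\mathcal K\subset E$ be nonempty, closed, bounded and convex. Suppose that for every balanced triple there is a measurable $A:Y\to\mathcal K$ with*
$$\int\big(\langle\sigma,v\rangle+\langle T,A\rangle\big)\,d\mu=0.\tag{2}$$
*Then for every $\varepsilon>0$ there is a cylindrical $F$ with $|F-v|<\varepsilon$ and $\operatorname{dist}(DF,\mathcal K)<\varepsilon$ on $Y$.*

*Proof.* Otherwise the subspace $\{(F,DF)|_Y\}$ of $C(Y;\mathbb R^q\oplus E)$ has positive distance from the convex set $\{v\}\times C(Y;\mathcal K)$. The Hahn–Banach theorem and the Riesz theorem for Hilbert-valued functions then give a balanced triple for which the integral in (2) is at least $1$ for all continuous $A:Y\to\mathcal K$.

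Such maps are $L^1(\mu)$-dense among measurable maps into $\mathcal K$: approximate by continuous maps into $E$ and compose with the nearest-point projection. This contradicts (2). ∎

We use the following theorem of De Philippis and Rindler [7, Corollary 1.13]. *If $S$ is a finite $m\times m$ matrix-valued measure on $\mathbb R^m$ whose divergence is a measure, then $dS/d|S|$ is a singular matrix almost everywhere with respect to the singular part of $|S|$.*

**Lemma 2.** *Let $Y\subset\mathbb R^k$ be compact, with $k>n$ and $\mathcal H^{n+1}(Y)=0$. For every $\varepsilon>0$ there is a smooth $\Psi:\mathbb R^k\to\mathbb R^k$ such that, on $Y$,*
$$|\Psi-\mathrm{id}|<\varepsilon,\qquad\|D\Psi\|<1+\varepsilon,\qquad s_{n+1}(D\Psi)<\varepsilon.$$
*Here $s_{n+1}$ is the $(n+1)$-st largest singular value.*

*Proof.* Take $H=\mathbb R^k$ and $q=k$. We first show that every balanced triple has $\operatorname{rank}T\le n$ almost everywhere.

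If not, choose a Lebesgue point $y_0\in\operatorname{supp}\mu$ of $T$ and $(n+1)\times k$ matrices $B,P$ with $BT(y_0)P^\top=I$. For a smooth, radially nonincreasing bump $\chi\ge0$ centred at $y_0$ with small enough support,
$$\int\chi\,\|BTP^\top-I\|\,d\mu<\int\chi\,d\mu.$$
Put $\nu=P_\#(\chi\mu)$ and $S=P_\#(\chi BTP^\top\mu)$, and write $S=M\nu$. Then $\int\|M-I\|\,d\nu<\nu(\mathbb R^{n+1})$, so $M$ is invertible on a set of positive $\nu$-measure.

Testing (1) with $F=\chi B^\top(\varphi\circ P)$, where $\varphi\in C_c^\infty(\mathbb R^{n+1};\mathbb R^{n+1})$, gives $|\int\langle D\varphi,dS\rangle|\le\mathrm{const}\cdot\sup|\varphi|$. Thus $\operatorname{div}S$ is a measure. But $S$ is carried by the Lebesgue-null set $P(Y)$, which contradicts [7].

Now apply Lemma 1 with $v=\mathrm{id}$ and
$$\mathcal K=\{A=A^\top:\ 0\le A\le I,\ \operatorname{tr}A\le n\}.$$
The field $A=\Pi$ takes values in $\mathcal K$, and (2) follows from (1) with $F=\mathrm{id}$. By the arithmetic–geometric mean inequality, every $A\in\mathcal K$ satisfies
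$$\|\Lambda^{n+1}A\|\le\Big(\frac n{n+1}\Big)^{n+1}<\frac12.$$
So for any $\delta>0$ there is a smooth $\Psi_1$ with $|\Psi_1-\mathrm{id}|<\delta$, $\|D\Psi_1\|<1+\delta$ and $\|\Lambda^{n+1}D\Psi_1\|<1/2$ on $Y$.

The set $\Psi_1(Y)$ is again compact and $\mathcal H^{n+1}$-null, so we can repeat. The composition $\Psi$ of $j$ such maps satisfies $s_{n+1}(D\Psi)^{n+1}\le\|\Lambda^{n+1}D\Psi\|<2^{-j}$ on $Y$. Choose $j$ large and then $\delta$ small. ∎

## 3. Proof of Theorem C

We must turn approximate rank $n$ into an exactly flat image. The first lemma lets us work on one piece at a time.

**Lemma 3.** *Let $Z$ be compact, and let a compact set $A\subset Z$ be covered by finitely or countably many compact sets $A_1,A_2,\dots$. Let $\mathcal M_0,\mathcal M_1,\dots\subset C(Z;\mathbb R^k)$. Suppose that each member of $\mathcal M_{i-1}$ is a uniform limit of members of $\mathcal M_i$ that map $A_i$ to a flat set.*

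*Then each $h_0\in\mathcal M_0$ is a uniform limit of maps $R\circ h$ that map $A$ to a flat set, where $h\in\bigcup\mathcal M_i$ and $R:\mathbb R^k\to\mathbb R^k$ is short.*

*Proof.* We first claim that, for a flat set $P$ and $\delta>0$, there is a short piecewise affine map $R$, with finitely many pieces, such that $|R-\mathrm{id}|<\delta$ and $R$ maps some $\rho$-neighbourhood of $P$ to a flat set. Note that such maps send flat sets to flat sets.

For one plane, apply $z\mapsto\operatorname{sign}(z)(|z|-\rho)_+$ to each orthonormal coordinate normal to the plane. For $P'\cup P''$, take $R'$ and $\rho'$ for $(P',\delta/2)$. Then take $R''$ for $(P'',\min(\delta,\rho')/2)$ and use $R'\circ R''$. The claim follows by induction.

Fix $\delta_0>0$. Inductively choose:

* $h_i\in\mathcal M_i$ within $\delta_{i-1}$ of $h_{i-1}$, with $h_i(A_i)$ flat;
* $R_i$ and $\rho_i$ as in the claim for $(h_i(A_i),\delta_{i-1})$;
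* $\delta_i=\min(\delta_{i-1}/2,\rho_i/8)$.

The open sets $U_i=\{x:\operatorname{dist}(h_i(x),h_i(A_i))<\rho_i/2\}$ cover $A$, so $U_1,\dots,U_m$ do for some $m$. For $x\in U_i$ with $i\le m$, the point $R_{i+1}\cdots R_mh_m(x)$ is within $2\sum_{j\ge i}\delta_j\le\rho_i/2$ of $h_i(x)$. It therefore lies in the neighbourhood flattened by $R_i$. Hence $R_1\cdots R_mh_m$ maps $A$ to a flat set. This map is within $4\delta_0$ of $h_0$. ∎

An *$r$-chain* is a finite sequence of points whose consecutive distances are at most $r$. In the next two lemmas, $A$ is compact and $(C,s)$-homogeneous with $s<n+1$, and $0<\eta<1$.

**Lemma 4.** *There is $c=c(C,s,n,\eta)\in(0,1)$ with the following property. Let $g:A\to\mathbb R^n$ have $\operatorname{lip}g<2$. For every sufficiently small $t>0$ there is an $\eta$-Lipschitz $\theta:A\to\mathbb R^n$ with $|\theta|\le\eta t$ such that every $ct$-chain whose image under $g+\theta$ has diameter at most $ct$ has itself diameter at most $4t$.*

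*Proof.* Take $t$ so small that $g$ is 2-Lipschitz on sets of diameter at most $6t$. Rescale source and target so that $t=1$.

*Step 1: one annulus.* We show that for each $a\in(0,1)$ there is $c(a)\in(0,1)$, depending also on $C,s,n$, with the following property. If $g$ is 3-Lipschitz on $B(p,3)$, then there is an $a$-Lipschitz $\theta_p$ with $|\theta_p|\le a$, supported in $\{1\le d(p,\cdot)\le2\}$, such that every $c(a)$-chain from $\{d(p,\cdot)\le1\}$ to $\{d(p,\cdot)\ge2\}$ has image of diameter greater than $c(a)$ under $g+\theta_p$.

Assume $g(p)=0$. Put $\alpha=n+1-s>0$ and fix an integer $m>n/\alpha$. Let $W\subset\mathbb R^{n+1}$ be the closed $4c$-neighbourhood of
$$\{(d(p,x),g(x)):x\in B(p,3)\}.$$
By homogeneity, $W$ has volume $O(c^\alpha)$.

For $j=1,\dots,m$, choose $(\rho_j,v_j)$ independently and uniformly in
$$\Big[1+\frac{2j-1}{2m+1},\,1+\frac{2j}{2m+1}\Big]\times B\Big(0,\frac a{4m+2}\Big).$$
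Let $\mathcal N$ be a $c$-net of $\bar B(0,3)\subset\mathbb R^n$ with $O(c^{-n})$ points. The probability that some $z\in\mathcal N$ satisfies
$$(\rho_j,z-v_j)\in W\quad\text{for all }j\tag{3}$$
is $O(c^{m\alpha-n})$. The implied constants depend only on $C,s,n,a$. For small $c=c(a)$ we can therefore fix a choice for which (3) fails for every $z\in\mathcal N$.

Let $\zeta$ vanish outside $(1,2)$ and interpolate linearly between the values $\zeta(1)=0$, $\zeta(\rho_j)=v_j$ and $\zeta(2)=0$. Then $\theta_p=\zeta(d(p,\cdot))$ is $a$-Lipschitz and bounded by $a$.

Suppose that a $c$-chain as above has image of diameter at most $c$. Its first point is mapped into $\bar B(0,3)$, so its image lies within $2c$ of some $z\in\mathcal N$. For each $j$ the chain contains a point $x$ with $|d(p,x)-\rho_j|\le c$. At that point $|g(x)-(z-v_j)|\le3c$. This gives (3), a contradiction.

*Step 2: all annuli.* Colour a maximal 1-separated subset of $A$ with $M=M(C,s)$ colours so that points of the same colour are at least $7$ apart. Set $a_1=\eta/2$ and $a_{i+1}=\min(a_i/2,c(a_i)/8)$.

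At stage $i$, apply Step 1 with $a=a_i$ to the current map at every point of colour $i$. The supports are at least $3$ apart, so the sum of these perturbations is $a_i$-Lipschitz and bounded by $a_i$. Since $\sum a_i\le\eta$, the current map always remains 3-Lipschitz on the balls $B(p,3)$.

The stages after the $i$-th change the map by at most $c(a_i)/4$. Put $c=\min_i c(a_i)/2$. Every chain starts within distance $1$ of some net point $p$. If it is a $c$-chain whose final image has diameter at most $c$, it cannot leave $B(p,2)$. ∎

**Lemma 5.** *There is $\varepsilon(\eta)>0$, depending also on $C,s,n$, with the following property. Let $(g,u):A\to\mathbb R^n\times\mathbb R^{k-n}$ satisfy $\operatorname{lip}g<2$ and $\operatorname{lip}u<\varepsilon(\eta)$. Then there are $\eta$-Lipschitz maps $w:A\to\mathbb R^k$ of arbitrarily small supremum norm such that $(g,u)+w$ has flat image.*

*Proof.* Write $\varepsilon=\varepsilon(\eta)$. Apply Lemma 4 with $\eta/2$, taking $t$ so small that $u$ is $\varepsilon$-Lipschitz on pairs at distance at most $5t$. Put $g'=g+\theta$ and $r=ct$.

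Let $(\varphi_i)$ be the piecewise affine partition of unity given by the vertex functions of a rescaled standard triangulation of $\mathbb R^n$. Choose the scale so that the supports have diameter at most $r$ and the functions are $C_n/r$-Lipschitz. At most $n+1$ of them are nonzero at any point.

Divide each set $\{\varphi_i\circ g'>0\}$ into classes of points joined by $r$-chains in that set. By compactness there are finitely many classes in total. By Lemma 4, each has diameter at most $4t$. Pick a point in each class, write $p_i(x)$ for the point picked in the class of $x$, and define
$$u'(x)=\sum_i\varphi_i(g'(x))\,u(p_i(x)).$$
The image of $(g',u')$ lies in finitely many graphs of piecewise affine maps over a bounded part of $\mathbb R^n$. It is therefore flat. Also $|u'-u|\le4\varepsilon t$.

Suppose that $d(x,y)\le r$. Then $p_i(x)=p_i(y)$ whenever both are defined. Write $p_i$ for whichever is defined; it is within $5t$ of $x$. We obtain
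$$|u'(x)-u'(y)|=\Big|\sum_i\big(\varphi_i(g'(x))-\varphi_i(g'(y))\big)\big(u(p_i)-u(x)\big)\Big|\le\frac{30(n+1)C_n\varepsilon}{c}\,d(x,y).$$
If $d(x,y)>r$, the increment of $u'-u$ is at most $8\varepsilon t\le(8\varepsilon/c)\,d(x,y)$.

Since $c$ does not depend on $\varepsilon$, we can choose $\varepsilon$ so that $u'-u$ is $\eta/2$-Lipschitz. Take $w=(\theta,u'-u)$ and let $t\to0$. ∎

*Proof of Theorem C.* Apply Lemma 3 with every $\mathcal M_i$ equal to $\{h:\operatorname{lip}h<1\}$. This reduces the problem to flattening the image of one compact $(C,s)$-homogeneous set $A\subset Z$ with $s<n+1$.

Put $M=2^k$ and $e_M=(1-\operatorname{lip}h)/4$. For $i=M,\dots,1$, set
$$\eta_i=\frac{e_i}{2\sqrt k},\qquad e_{i-1}=\min\big(e_i/2,\ \varepsilon(\eta_i)\big).$$
Apply Lemma 2 to $Y=h(Z)$ with an arbitrarily small tolerance less than $e_0$, and put $h_0=\Psi\circ h$.

Take a grid of closed cubes so fine that each cube $Q$ meeting $Y$ has an $n$-dimensional subspace $V_Q$ with $\|\operatorname{proj}_{V_Q^\perp}D\Psi\|<e_0$ on $Q$. On $A_Q=A\cap h^{-1}(Q)$, the $V_Q^\perp$-component of $h_0$ then has $\operatorname{lip}<e_0$. Colour the cubes with $M$ colours so that cubes of the same colour are disjoint. Let $A_i$ be the union of the sets $A_Q$ of colour $i$, and put
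$$\mathcal M_0=\{h_0\},\qquad\mathcal M_i=\{h_0+w:\ \operatorname{Lip}w\le e_i-e_0\}.$$
All these maps have $\operatorname{lip}\le\operatorname{lip}h+e_M<1$.

Let $h'\in\mathcal M_{i-1}$. On each $A_Q$, its $V_Q^\perp$-component has $\operatorname{lip}<e_{i-1}\le\varepsilon(\eta_i)$. Lemma 5 gives an $\eta_i$-Lipschitz perturbation on $A_Q$, as small as we wish, that makes the image of $A_Q$ flat.

The finitely many sets $A_Q$ of colour $i$ are at positive distances from each other. So sufficiently small perturbations combine to an $\eta_i$-Lipschitz map on $A_i$. Extend its coordinates to $Z$ by McShane's theorem, preserving their supremum norms. The extension is $e_i/2$-Lipschitz, so adding it to $h'$ gives a member of $\mathcal M_i$. Lemma 3 now completes the proof. ∎

## 4. Factoring two short maps through one

**Proposition 6.** *An $n$-admissible space $X$ is $n$-thin and has the following property.*

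**(F)** *Let $Z\subset X$ be compact, let $f:X\to\mathbb R^q$ and $u:X\to\mathbb R$ be short, and let $\varepsilon>0$. There are a short map $h:X\to\mathbb R^k$, an open set $\Omega\supset h(Z)$, and $C^1$ maps $F,G$ on $\Omega$ such that*
$$\|DF\|,\|DG\|<1\ \text{ on }\Omega,\qquad|F\circ h-f|,\ |G\circ h-u|<\varepsilon\ \text{ on }Z.$$

### Case (H)

A connected locally compact metric space is separable, so we may take a path isometric embedding $\Phi:X\to\ell_2$. It is short because $X$ is a length space. Put $Y=\Phi(Z)$, and let $\pi_j$ be the projection onto the first $j$ coordinates.

It suffices to approximate $v=f\circ\Phi^{-1}$ uniformly on $Y$ by cylindrical maps $F$ with $\|DF\|\le1+o(1)$ on $Y$. Indeed, we then do the same for $u$, multiply both approximations by a constant slightly less than $1$, and take $h=\pi_k\Phi$ for large $k$.

*The case $q=1$.* Let $U_j\subset\mathbb R^j$ be the open $1/j$-neighbourhood of $\pi_jY$. Let $\rho_j$ be its path metric, possibly infinite. The function
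$$F_j(z)=\min\Big\{\max_Yv,\ \inf_{y\in Y}\big[v(y)+\rho_j(\pi_jy,z)\big]\Big\}$$
is locally short on $U_j$, and $F_j\circ\pi_j\le v$ on $Y$.

We claim that $F_j\circ\pi_j\to v$ uniformly. Otherwise, for some $\delta>0$ and infinitely many $j$, there are $y_j,y_j'\in Y$ and curves in $U_j$ from $\pi_jy_j'$ to $\pi_jy_j$ of length less than $v(y_j)-v(y_j')-\delta$. The set $Y\cup\bigcup_j\overline{U_j}$ is compact. By Arzelà–Ascoli, a subsequence converges to a curve in $Y$, from some $y'$ to some $y$, of length at most $v(y)-v(y')-\delta$. Its preimage under $\Phi$ is a curve of the same length. This contradicts the shortness of $f$.

Mollifying $F_j$ and cutting off away from $\pi_jY$ gives cylindrical approximations whose gradients have norm at most $1$ on $Y$.

*General $q$.* We apply Lemma 1 with $\mathcal K=\{A:\|A\|\le1\}$. Fix a balanced triple. The scalar case, applied to each coordinate, gives cylindrical $F_j\to v$ with $DF_j$ uniformly bounded on $Y$. Pass to a subsequence with $DF_j\rightharpoonup B$ in $L^2(\mu;E)$. By (1), the field $A=B\Pi$ satisfies (2). It remains to show that $\|A\|\le1$ almost everywhere.

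Fix a unit vector $a\in\mathbb R^q$. The scalar case gives cylindrical $G_j\to\langle a,v\rangle$ with $|\nabla G_j|\le1$ on $Y$. We may assume that $\nabla G_j\rightharpoonup\xi$, where $|\xi|\le1$. The functions $w_j=\langle a,F_j\rangle-G_j$ tend to $0$ uniformly on $Y$. Test (1) with $\varphi w_je_i$, where $\varphi$ is cylindrical and $e_i$ is a basis vector of $\mathbb R^q$. In the limit,
$$\int\varphi\,\langle T_i,B^*a-\xi\rangle\,d\mu=0.$$
Cylindrical functions are dense in $C(Y)$, so $A^*a=\Pi B^*a=\Pi\xi$ almost everywhere. Thus $|A^*a|\le1$. Letting $a$ run through a countable dense set of unit vectors gives $\|A\|\le1$.

### Case (R)

We may assume $K<0$. Let $\mathfrak m$ be the reference measure. By the Bishop–Gromov inequality [21], bounded subsets of $X$ have Assouad dimension at most $N$. So $X$ is $n$-thin.

Let $P_t$ be the heat semigroup and $p_t$ its kernel, so that $\int p_t(x,\cdot)\,d\mathfrak m=1$. Put $\tau=(e^{2Kt}-1)/K$. We use three known facts, in which $\varphi$ is any bounded Lipschitz function.

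* The Hellinger estimate of Luise and Savaré [14], applied to Dirac masses:
$$\big\|\sqrt{p_t(x,\cdot)}-\sqrt{p_t(y,\cdot)}\big\|_{L^2(\mathfrak m)}\le\frac{d(x,y)}{2\sqrt\tau}.\tag{4}$$
* The local Poincaré inequality, which is the integrated Bakry–Émery estimate [1, Corollary 2.3]:
$$P_t(\varphi^2)-(P_t\varphi)^2\le e^{-2Kt}\,\tau\,(\operatorname{Lip}\varphi)^2.\tag{5}$$
It extends from compactly supported to bounded $\varphi$ by cutoffs, and it holds at every point by continuity.
* $P_t\varphi\to\varphi$ locally uniformly as $t\downarrow0$; see [1].

In the spirit of the heat kernel embeddings of [4], define
$$\Phi(x)=2\sqrt\tau\,\sqrt{p_t(x,\cdot)}\in L^2(\mathfrak m).$$
This map is short by (4). After composing $f$ with the projection onto a large ball, we may assume that $f$ is bounded. On $L^2(\mathfrak m)\setminus\{0\}$ define the smooth map
$$F(\psi)=\frac{\int f\psi^2\,d\mathfrak m}{\int\psi^2\,d\mathfrak m}.\qquad\text{Then}\qquad DF(\psi)\xi=\frac{2\int(f-F(\psi))\,\psi\,\xi\,d\mathfrak m}{\int\psi^2\,d\mathfrak m}.$$
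We have $F\circ\Phi=P_tf$. For a unit vector $a$ and $\varphi=\langle a,f\rangle$, inequality (5) gives
$$\|D\langle a,F\rangle(\Phi(x))\|^2=\frac{P_t(\varphi^2)(x)-(P_t\varphi(x))^2}{\tau}\le e^{-2Kt}.$$
Hence $\|DF\|\le e^{-Kt}$ on $\Phi(X)$. Define $G$ from $u$ in the same way, with the same $\Phi$.

Multiply $F$ and $G$ by a constant slightly less than $1$, and then take $t$ small. The strict inequalities in (F) now hold with $\Phi$ in place of $h$ and with $\Omega$ a neighbourhood of the compact set $\Phi(Z)$. Finally, choose a finite-rank orthogonal projection $\pi$ sufficiently close to the identity on $\Phi(Z)$. Put $h=\pi\Phi$, and restrict $F$ and $G$ to the range of $\pi$. ∎

## 5. Proof of Theorem A

Following [19], for a compact metric space $Z$ and a continuous $f:Z\to\mathbb R^q$, put
$$\ell_f^Z(x,y)=\sup_{r>0}\ \inf\Big\{\sum_i|f(x_i)-f(x_{i-1})|:\ (x_i)\text{ is an $r$-chain in $Z$ from $x$ to $y$}\Big\}.$$
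This is a pseudometric, possibly infinite, which does not depend on the choice of a compatible metric on $Z$. It can only decrease when $Z$ is enlarged. It is at most $L(f\circ\gamma)$ for every curve $\gamma$ in $Z$ from $x$ to $y$.

It is also lower semicontinuous in $f$ for uniform convergence. Indeed, for fixed $r$, we may shorten a chain until its nonconsecutive points are more than $r$ apart. This does not increase the sum, and it bounds the number of points in terms of $Z$ and $r$.

The map $f$ is an *intrinsic isometry* if $\ell_f^Z=d$. Intrinsic isometries are short. We use the following theorem of Krat and Akopyan, which builds on work of Zalgaller and Brehm; see [19, Theorem 1.3].

**Folding theorem.** *Every short map from a compact Euclidean polyhedron of dimension at most $q$ to $\mathbb R^q$ is a uniform limit of intrinsic isometries.*

**Lemma 7.** *Let $X$ be $n$-admissible, let $q\ge n$, and let $f:X\to\mathbb R^q$ be short. Let $Z\subset X$ be compact and connected, let $x,y\in Z$, and let $\varepsilon>0$. There is a continuous $g:Z\to\mathbb R^q$ that does not increase the length of any curve and satisfies*
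$$|g-f|<2\varepsilon,\qquad\ell_g^Z(x,y)>d(x,y)-2\varepsilon.$$

*Proof.* Apply (F) to $f$ and $u=d(x,\cdot)$. We may assume $k>n$. Shrink $h$ slightly and apply Theorem C to $h|_Z$. This keeps the conclusions of (F) on $Z$ and makes $\operatorname{lip}h<1$ and $h(Z)$ flat.

Intersect the planes containing $h(Z)$ with a finite union of cubes that lies in $\Omega$ and covers $h(Z)$. Let $P$ be the component of this intersection containing $h(Z)$. With its path metric $d_P$, it is a Euclidean polyhedron of dimension at most $n$, on which $F$ and $G$ are short.

Choose an intrinsic isometry $\iota:P\to\mathbb R^q$ within $\varepsilon$ of $F$, and put $g=\iota\circ h$. This map does not increase lengths, and $|g-f|<2\varepsilon$. Since $h:Z\to P$ is uniformly continuous,
$$\ell_g^Z(x,y)\ge d_P(h(x),h(y))\ge|G(h(x))-G(h(y))|>d(x,y)-2\varepsilon.\qquad∎$$

We conclude by Baire's theorem, which was used for isometric maps in [10]. Exhaust $X$ by compact connected sets $Z_j\subset\operatorname{int}Z_{j+1}$, with $Z_j=X$ if $X$ is compact. Let $\mathcal S^\circ$ be the set of maps $f:X\to\mathbb R^q$ such that $|f-f_0|<b$ and $\operatorname{Lip}_{d_m}f<1$ for some $m$. Let $\mathcal S$ be its closure under locally uniform convergence. Then $\mathcal S$ is nonempty and completely metrizable. Its members are short for $d$ and satisfy $|f-f_0|\le b$.

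**Patching.** Let $f\in\mathcal S^\circ$ and $\operatorname{Lip}_{d_m}f<\lambda<1$. Suppose that a continuous $g:Z_{j+1}\to\mathbb R^q$ multiplies $d_m$-lengths by at most $\lambda$. Fix a $d_1$-Lipschitz function $\chi:X\to[0,1]$ that equals $1$ on $Z_j$ and is supported in $\operatorname{int}Z_{j+1}$. Put $f'=f+\chi(g-f)$. Estimating along curves gives
$$\operatorname{Lip}_{d_m}f'\le\lambda+\operatorname{Lip}_{d_1}\chi\cdot\sup_{Z_{j+1}}|g-f|.$$
So if $g$ is close enough to $f$, then $f'\in\mathcal S^\circ$, and $f'=g$ on $Z_j$.

**Lengths.** For $x,y\in Z_j$ and $\varepsilon>0$, the set
$$\{f\in\mathcal S:\ \ell_f^{Z_j}(x,y)>d(x,y)-\varepsilon\}$$
is open. To see that it is dense, take $f\in\mathcal S^\circ$. Choose $m$ and $\lambda$ with $\operatorname{Lip}_{d_m}f<\lambda<1$ and $\lambda d_m(x,y)>d(x,y)-\varepsilon$. Apply Lemma 7 to $f/\lambda$ on $Z_{j+1}\subset(X,d_m)$ with a small tolerance. Multiply the result by $\lambda$ and patch.

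Fix a countable dense set $D\subset X$. By Baire's theorem, a generic $f\in\mathcal S$ satisfies
$$\ell_f^{Z_j}(x,y)\ge d(x,y)\tag{6}$$
for all $j$ and all $x,y\in D\cap Z_j$.

If $x\in\operatorname{int}Z_j$ and $x'$ is close to $x$, then $\ell_f^{Z_j}(x,x')\le d(x,x')$ for every $f\in\mathcal S$. For $f\in\mathcal S^\circ$ this holds because almost shortest $d_m$-curves from $x$ to $x'$ stay in a small $d_1$-ball, uniformly in $m$. It passes to $\mathcal S$ by lower semicontinuity. The triangle inequality now extends (6) to all $x,y\in\operatorname{int}Z_j$.

Every curve $\gamma$ lies in some $\operatorname{int}Z_j$. Applying (6) to its subarcs and summing gives $L(f\circ\gamma)\ge L_d(\gamma)$, even when $L_d(\gamma)=\infty$. Shortness gives the reverse inequality. So a generic $f\in\mathcal S$ is a path isometry.

If $X$ is compact, the same argument gives $\ell_f^X=d$. Taking $q=n$ and applying Petrunin's characterization proves part 3.

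**Injectivity.** Let $q\ge2n+1$, and let $A,B\subset Z_j$ be disjoint compact sets. The condition $f(A)\cap f(B)=\emptyset$ is open in $\mathcal S$. We show that it is dense.

By Theorem C, applied to $f/\lambda$ on $(Z_{j+1},d_m)$, and by patching, we may assume that $f\in\mathcal S^\circ$ and that $f(Z_j)$ is flat. The difference set $f(B)-f(A)$ then lies in finitely many affine subspaces of dimension at most $2n<q$. Choose a small vector $v$ outside it. Replace $f$ by $f+\psi v$, where $\psi$ is a compactly supported $d_1$-Lipschitz function equal to $1$ on $A$ and $0$ on $B$. The new map lies in $\mathcal S^\circ$ and separates $A$ from $B$.

Countably many pairs $(A,B)$ separate all pairs of points. So a generic $f$ is injective, which proves part 2.

**Embedding.** For compact $X$, part 1 follows at once. Otherwise, choose a positive $d_1$-short function $\rho$ that vanishes at infinity, for example a suitably weighted sum of cutoffs. Apply part 2 with $q=2n+1$, $f_0=(\rho/2,0,\dots,0)$ and $b=\rho/4$. Then $\rho/4\le|f|\le3\rho/4$. Setting $f(\infty)=0$ gives a continuous injection of the one-point compactification of $X$. Hence $f$ is an embedding. ∎

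## 6. Proof of Theorem D

### Part 1

We use Matoušek's method of contracting strips [15]. Write $\ell_\infty^2$ for the plane with the maximum norm.

**Lemma 8.** *If $Y\subset\ell_\infty^2$ is compact and Lebesgue-null, there are short maps $R:\ell_\infty^2\to\ell_\infty^2$, arbitrarily close to the identity, that map $Y$ into a finite union of segments.*

*Proof.* Cover $Y$ by $m$ squares of radius $r$, with $mr^2$ arbitrarily small. Apply the Erdős–Szekeres theorem to their centres in the coordinates $s+t$ and $s-t$. After possibly exchanging $s$ and $t$, at least $\sqrt m$ centres lie on the graph $t=a(s)$ of a short piecewise affine function. The map
$$(s,t)\mapsto\big(s,\ \operatorname{median}\{t-2r,\ a(s),\ t+2r\}\big)$$
is short and piecewise affine, and it moves points by at most $2r$. It sends the selected squares into the graph. It sends every other square into a square of radius $r$.

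Repeat with the remaining squares. The square root of their number drops by at least $1/2$ at each step, so there are at most $2\sqrt m$ steps. Each step sends finite unions of segments into finite unions of segments. The total displacement is at most $4r\sqrt m$. ∎

Let $X$ be a compact length space with $\mathcal H^2(X)=0$. Let $f:X\to\mathbb R$ be short and let $x,y\in X$. The map $h=(f,d(x,\cdot)):X\to\ell_\infty^2$ is short and has null image. Choose $R$ as in Lemma 8, within $\varepsilon$ of the identity.

Then $Rh(X)$ lies in a finite connected graph $\Gamma$. Give $\Gamma$ the path metric induced by the maximum norm; this makes it a Euclidean 1-polyhedron. The map $Rh:X\to\Gamma$ is short, and so are both coordinate functions on $\Gamma$. By the folding theorem, the first coordinate is within $\varepsilon$ of an intrinsic isometry $\iota:\Gamma\to\mathbb R$.

The short function $g=\iota Rh$ is within $2\varepsilon$ of $f$. Using the second coordinate, we get
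$$\ell_g^X(x,y)\ge d_\Gamma(Rh(x),Rh(y))\ge d(x,y)-2\varepsilon.$$
As in §5, a generic short function on $X$ is therefore an intrinsic isometry. By [19], $X$ is pro-Euclidean of rank at most $1$. By [16], it embeds path isometrically in $\mathbb R^3$. ∎

### Part 2

The obstruction is a repeated use of the parallelogram law, as in the bi-Lipschitz non-embedding arguments of Laakso [11] and Lang–Plaut [12]. Those arguments use lower bounds on distances. A BLD map gives lower bounds only on lengths, so we use rectangles and differentiation in place of graphs.

**Segments in a rectangle.** Let $Q=[0,l]\times[0,w]\subset\ell_\infty^2$, where $0<w\le l$. Call $[0,l]\times\{0\}$ its *base*. There is a sequence $\mathcal J(Q)$ of segments in $Q$ of slopes $\pm1$, with lengths tending to $0$, such that:

* **(i)** $\operatorname{dist}(J,\partial Q)\ge|J|$, and $\operatorname{dist}(J,J')\ge\min(|J|,|J'|)$ for $J\ne J'$.
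* **(ii)** For almost every $z\in Q$ and each of the two slopes, there are arbitrarily short $J\in\mathcal J(Q)$ of that slope with $\operatorname{dist}(z,J)\le2|J|$.

To construct it, at stage $j$ add a maximal family of segments of slope $(-1)^j$ and length $r_j$, subject to (i). This family is finite. Choose $r_j<r_{j-1}/2$ so small that the $2r_j$-neighbourhood of $\partial Q$ and the earlier segments has area less than $2^{-j}$. By maximality, every point of $Q$ outside this neighbourhood is within $2r_j$ of a segment of stage $j$. The Borel–Cantelli lemma gives (ii).

**The space.** To give $Q$ *children*, glue a new rectangle $[0,|J|]\times[0,w_J]\subset\ell_\infty^2$ to each $J\in\mathcal J(Q)$, isometrically along its base. Here $0<w_J\le|J|$.

Start with a unit square, the *root*, and give it children. Below its $i$-th child, continue for exactly $i$ further generations. Choose the widths so that the sum of all the areas is finite. Let $X$ be the resulting countable union of rectangles, with the gluing metric.

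Gluing along isometric compact subsets preserves the metrics of the pieces [5, Chapter I.5]. So every rectangle is isometrically embedded, $X$ is geodesic, and $0<\mathcal H^2(X)<\infty$.

The *branch* of a rectangle is its union with all its descendants. By (i), base lengths shrink by a factor of at least $3$ in each generation. So the branch attached along $J$ lies within distance $2|J|$ of $J$.

**Compactness.** Take a sequence in the branch of a rectangle $Q$. If infinitely many terms lie in $Q$, or if the sequence visits infinitely many child branches, then a subsequence converges in $Q$. Otherwise a subsequence lies in one child branch, and we repeat there. There is no infinite line of descendants, so this process stops.

**Doubling.** Let $S\subset X$ have diameter at most $R$. Call a rectangle *large* if it is the root or its base has length at least $R/100$. Every point of $X$ is within $R/50$ of a large rectangle. Let $S'$ be the closed $R/50$-neighbourhood of $S$, so that $\operatorname{diam}S'\le2R$. Rectangles are uniformly doubling, so it suffices to bound the number of large rectangles meeting $S'$.

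Let $Q_0$ be their last common ancestor. Either $Q_0$ meets $S'$, or a geodesic between two points of $S'$ passes through $Q_0$. So $S'$ lies within $4R$ of $Q_0$. By (i), a large rectangle $j$ generations below $Q_0$ is at distance at least $(j-1)R/100$ from $Q_0$. Hence only $j\le401$ occurs.

Suppose that a rectangle has at least two large children whose branches meet $S'$. Each of their bases then contains a point within $2R$ of $S'$. By (i), these points form an $R/100$-separated planar set of diameter at most $6R$, so their number is bounded. Both depth and branching are bounded by absolute constants, so $X$ is doubling.

**No BLD map.** Suppose that $f$ is a BLD map from $X$ to a Hilbert space. After rescaling,
$$L(\gamma)\le L(f\circ\gamma)\le D\,L(\gamma)$$
for all curves $\gamma$. In particular, $f$ is $D$-Lipschitz. If the base of $Q$ has endpoints $p,p'$, put
$$a(Q)=\frac{|f(p)-f(p')|}{d(p,p')}\le D.$$

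We claim that every rectangle $Q$ with children has a child $Q'$ with
$$a(Q')^2>a(Q)^2+\tfrac12.\tag{7}$$

Use coordinates $(s,t)$ on $Q=[0,l]\times[0,w]$. By Rademacher's theorem for Hilbert-valued maps, $f|_Q$ is differentiable almost everywhere. Consider the strip $[0,l]\times[0,\delta]$. The endpoints of each horizontal segment across the strip have images at least $a(Q)l-2D\delta$ apart. So, for small $\delta$, the mean of $|\partial_sf|^2$ over the strip is at least $a(Q)^2-\frac14$. The lower length bound on vertical segments shows that the mean of $|\partial_tf|^2$ is at least $1$.

By the parallelogram law,
$$\tfrac12\big(|\partial_sf+\partial_tf|^2+|\partial_sf-\partial_tf|^2\big)=|\partial_sf|^2+|\partial_tf|^2.$$
Hence, for one choice of sign, $|\partial_sf\pm\partial_tf|^2>a(Q)^2+\frac12$ on a set of positive area. Choose a point of differentiability $z$ in this set at which (ii) holds.

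The vector $(1,\pm1)$ has maximum norm $1$. So, for the children $Q'$ attached along the segments of that slope given by (ii), differentiability at $z$ yields
$$a(Q')\to|\partial_sf(z)\pm\partial_tf(z)|.$$
This proves (7).

Starting at the $i$-th child of the root, apply (7) $i$ times. We obtain $D^2\ge i/2$ for every $i$, a contradiction. ∎
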